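\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\title[Random compressions and edge laws]
{Random compressions of Hermitian matrices and their distance to the universal edge laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\KA}{K_{\mathrm{Ai}}}
\newcommand{\tO}{\widetilde O}

\begin{document}

\begin{abstract}
We compress an arbitrary Hermitian matrix by a uniform random projection of arbitrary rank. We determine, up to absolute constants, the Kolmogorov distance from the largest eigenvalue to the Tracy--Widom law. This gives a necessary and sufficient condition for Tracy--Widom fluctuations. For a product of two projections it gives the exact order of the error for all ranks. We also prove matching bounds for the Bessel approximation at the hard edge.
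\end{abstract}

\maketitle

\section{Introduction.}

Let $A$ be a Hermitian matrix with eigenvalues $a_1\ge\dots\ge a_n$, and let $\pi$ be a uniform random orthogonal projection of $\mathbb C^n$ of rank $q$, with $1\le q<n$. We study the eigenvalues $\lambda_1\ge\dots\ge\lambda_q$ of $\pi A\pi$ on the range of $\pi$. Throughout, $d=n-q$, and $m$ is the multiplicity of $a_1$.

Collins \cite{Co} showed that when $A$ is a projection this model is a Jacobi unitary ensemble. For ranks proportional to $n$ he obtained the Airy kernel at the soft edge with error $O(n^{-1/3+\varepsilon})$, and the Bessel kernel at the hard edge with error $O(n^{-1})$. He left the local asymptotics for general $A$ as an open problem.

Much more is now known for Jacobi ensembles. Johnstone \cite{Jo} obtained the soft edge rate $n^{-2/3}$ for proportional parameters, following El Karoui's work on Wishart matrices \cite{EK}. Didier, Gkogkou, Lopez Santander and McLaughlin \cite{DGLM} computed the first correction, allowing one parameter to grow faster than the others. Edgeworth expansions for invariant ensembles appear in \cite{Bo,LMZ}, and edge limits for general $\beta$ in \cite{HM}. At the hard edge, a corrected scale gives the rate $n^{-2}$ for the classical ensembles; see \cite{FRS} and its references, and \cite{HHN} for correlated Wishart matrices.

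For general $A$, Metcalfe \cite{Me} found the correlation kernel and proved bulk universality. Collins and Metcalfe \cite{CM} proved exponential bounds outside the limiting spectrum, and conjectured an Airy limit at nondegenerate edge points. Duse and Metcalfe \cite{DM} proved such a limit for the discrete model. Related edge universality results are due to Ahn \cite{Ah} and, for a class of dynamics including $\beta$-corners processes, to Huang, Xu and Xu \cite{HXX}. I know of no earlier optimal rate, and no characterization of the Tracy--Widom regime, for general $A$.

Our soft edge results assume nothing about the spectrum or the rank. If $m<d$, there is a unique pair of real numbers $z_0>a_1$ and $E<z_0$ such that
\begin{equation}\label{deft}
t_i=\frac{z_0-E}{z_0-a_i}\qquad\text{satisfy}\qquad\sum_it_i=\sum_it_i^2=d.
\end{equation}
Put $\tau_i=t_i-1$ and
\begin{equation}\label{defL}
\kappa_j=\sum_i\tau_i^j-(-1)^jq,\qquad
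\rho=\kappa_3^{1/3},\qquad
\sigma=\frac{(z_0-E)\rho}{d},\qquad
L=\frac{\kappa_5}{\kappa_3^{5/3}}.
\end{equation}
If $m\ge d$, put $L=\infty$. Let $F$ be the Tracy--Widom distribution function of the unitary class, and let
\[
\Delta(A,q)=\inf_{E'\in\mathbb R,\ \sigma'>0}\ \sup_{s\in\mathbb R}
\big|\PP(\lambda_1\le E'+\sigma's)-F(s)\big|.
\]
The main result, which combines Theorems \ref{edgeworth} and \ref{converse}, is a two-sided Berry--Esseen theorem with $L$ as the Lyapunov ratio.

\begin{theorem*}
There are absolute constants $c,C>0$ such that, for all $n$, $A$ and $q$,
\[
c\min(1,L)\le\Delta(A,q)\le C\min(1,L).
\]
For $m<d$ the upper bound holds with $E'=E$ and $\sigma'=\sigma$. In particular, along any sequence of pairs $(A,q)$, some centering and scaling of $\lambda_1$ converges to the Tracy--Widom law if and only if $L\to0$.
\end{theorem*}

We also identify the term of order $L$. The rate $L$ holds for the kernel, and for the point process on a half-line in total variation (Theorem \ref{airy} and Corollary \ref{tv}). Corollary \ref{jacobi} and Theorem \ref{bessel} give the following.

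\begin{theorem*}\leavevmode
\begin{itemize}
\item If $A$ is a projection of rank $m\ge1$ and $q+m<n$, then, with absolute implied constants,
\[
\Delta(A,q)\asymp\min(q,\,m,\,n-q-m)^{-2/3}.
\]
\item Fix an integer $\ell\ge0$, let $A$ be any Hermitian matrix with $d-m=\ell$, and put
\begin{equation}\label{defH}
p_j=\sum_{i>m}(a_1-a_i)^{-j},\qquad\delta_j=p_j/p_1^j,\qquad H=\delta_3+d^{-2}.
\end{equation}
As $H\to0$, the rescaled kernel near $a_1$ is the Bessel kernel of order $\ell$ up to $O(H)$. No choice of scale gives $o(H)$.
\end{itemize}
\end{theorem*}

The main tool is a single pair of contours that works for every spectrum: the two branches of the Szeg\H o curve. Part \ref{sec2} collects exact facts about the model, and Part \ref{sec3} proves the estimates on these contours. Part \ref{sec4} treats the two edges. Part \ref{sec5} returns to Jacobi ensembles.

\section{Compression by a random projection.}\label{sec2}

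Let $P(z)=\prod_i(z-a_i)$. For a Haar unitary $U$, let $\lambda^{(k)}_1\ge\dots\ge\lambda^{(k)}_k$ be the eigenvalues of the $k\times k$ corner of $UAU^*$. We may take $\lambda_j=\lambda_j^{(q)}$.

\begin{theorem}[Baryshnikov \cite{Ba}, Metcalfe \cite{Me}; see \cite{CM}, Section 2.1]
Suppose that the $a_i$ are distinct. The array $(\lambda_j^{(k)})$ is uniform on the polytope defined by $\lambda_j^{(k+1)}\ge\lambda_j^{(k)}\ge\lambda_{j+1}^{(k+1)}$ and $\lambda_j^{(n)}=a_j$. The set $\{\lambda_1,\dots,\lambda_q\}$ is determinantal with kernel
\begin{equation}\label{kernel}
K(x,y)=\frac d{(2\pi i)^2}\oint\!\!\oint
\frac{(Z-x)^{d-1}}{(W-y)^{d+1}}\frac{P(W)}{P(Z)}\frac{dZ\,dW}{W-Z}.
\end{equation}
Both contours are positively oriented. The $Z$-contour surrounds exactly those $a_i$ that exceed $x$, and the $W$-contour surrounds $y$ and the $Z$-contour.
\end{theorem}

The kernel has finite rank, by the residue theorem. By continuity, \eqref{kernel} describes the process off the spectrum of $A$ even if eigenvalues are repeated. The range of $\pi$ is distributed as that of an $n\times q$ standard complex Gaussian matrix $G$. If $x$ has multiplicity at most $d$ in $A$, then $\det G^*(A-x)G$ is a nonzero polynomial, so almost surely no $\lambda_j$ equals $x$.

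Let $N(x)=\#\{j:\lambda_j>x\}$. The second inequality below is of the van den Berg--Kesten type familiar for nonintersecting paths.

\begin{lemma}\label{gt}
For $y\ge0$, $0<\eta<1$ and $p=\PP(\lambda_1>x)$,
\begin{gather}
\PP(a_1-\lambda_1\le\eta y)\ge\eta^d\,\PP(a_1-\lambda_1\le y),\label{scale}\\
p\le\EE N(x)\le p/(1-p).\label{bk}
\end{gather}
\end{lemma}

\begin{proof}
By approximation we may assume the $a_i$ distinct. Replace $\lambda_1^{(k)}$ by $a_1-\eta(a_1-\lambda_1^{(k)})$ for $q\le k<n$, and leave the other entries fixed. This maps the polytope into itself with Jacobian $\eta^d$, which proves \eqref{scale}.

Given all the $\lambda_1^{(k)}$, the array $(\lambda_{j+1}^{(k+1)})_{j\le k}$ is uniform on a set $\Omega$ of interlacing arrays with top row $(a_2,\dots,a_n)$, subject to upper bounds on some entries. Given all the $\lambda_k^{(k)}$, the array $(\lambda_j^{(k+1)})_{j\le k}$ is uniform on a set $\Omega'$ of interlacing arrays with top row $(a_1,\dots,a_{n-1})$, subject to lower bounds. If $\xi\in\Omega$ and $\xi'\in\Omega'$, then $\xi\wedge\xi'\in\Omega$ and $\xi\vee\xi'\in\Omega'$.

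Holley's inequality for densities \cite{KR} says that $g'$ stochastically dominates $g$ if $g(\xi\wedge\xi')g'(\xi\vee\xi')\ge g(\xi)g'(\xi')$ for all $\xi,\xi'$. It applies to the two uniform densities, and gives $\PP(\lambda_{j+1}>x\mid\lambda_1)\le\PP(\lambda_j>x)$. Hence $\PP(\lambda_j>x)\le p^j$, and \eqref{bk} follows.
\end{proof}

\begin{lemma}\label{exact}
If $m=d$ and $0\le y<a_1-a_{d+1}$, then
\[
\PP(a_1-\lambda_1\ge y)=\prod_{i>d}\Big(1-\frac y{a_1-a_i}\Big)^d.
\]
In particular, as $d\to\infty$, $dp_1(a_1-\lambda_1)$ tends in law to a standard exponential variable.
\end{lemma}

\begin{proof}
Let $G_1$ and $G_2$ be the first $d$ and the last $q$ rows of $G$. Put $D=\diag(a_1-a_i-y)_{i>d}$ and $Y=D^{1/2}G_2$. The event is $Y^*Y\ge yG_1^*G_1$. Since $G_1^*G_1$ is unitarily invariant and independent of $Y$, we may replace $Y^*Y$ by $YY^*$. The latter has density proportional to $e^{-\Tr D^{-1}W}$ on $\{W\ge0\}$. So the probability is $\EE e^{-y\Tr D^{-1}G_1^*G_1}=\det(1+yD^{-1})^{-d}$.
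\end{proof}

\section{Global estimates for the kernel.}\label{sec3}

In this part $m<d$. Unless stated otherwise, $c$ and $C$ are positive absolute constants.

\subsection{The parameters.}

By the Cauchy--Schwarz inequality, $(\sum(z-a_i)^{-1})^2/\sum(z-a_i)^{-2}$ has positive derivative on $(a_1,\infty)$. It increases from $m$ to $n$, so \eqref{deft} has a unique solution. We normalize $A$ so that $E=0$ and $z_0=1$. Then $a_i=\tau_i/t_i$ and $\sigma=\rho/d$.

We have $\kappa_1=\kappa_2=0$ and $\kappa_j+\kappa_{j+1}=\sum t_i\tau_i^j$. Hence $\sum t_i\tau_i=0$ and $\kappa_3=\sum t_i\tau_i^2>0$. Write $\langle\cdot\rangle$ for the average with weights $t_i\tau_i^2/\kappa_3$, and put $\alpha=\kappa_4/\rho^4$. Then
\[
\alpha\rho=\langle\tau-1\rangle,\qquad L\rho^2=\langle\tau^2-\tau+1\rangle.
\]

\begin{lemma}\label{par}
We have $0<\tau_1\le\rho\le\sqrt d$, $t_1\le\sqrt d$ and $L\le3t_1^2/\rho^2$. Moreover
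\[
\max\big(\rho^{-2},\ \alpha^2,\ \langle\tau^2\rangle\rho^{-2},\ (\tau_1/\rho)^5\big)\le\tfrac43L,
\qquad\rho/d\le3L,\qquad1/d\le3L^{3/2}.
\]
\end{lemma}

\begin{proof}
The first claims follow from $\sum t_i\tau_i=0$, $t_1^2\le d$, $\tau_1^3\le\kappa_3=\sum t_i^3-d\le t_1d$ and $|\tau_i|\le t_1$. The bound on the maximum follows from $\tau^2-\tau+1\ge\frac34\max(1,\tau^2,(\tau-1)^2)$. Finally, $\kappa_3=\sum t_i^2\tau_i$ gives $\kappa_3\le d\langle t\rangle$ by Cauchy--Schwarz, and $t^2\le4(\tau^2-\tau+1)$ gives $\langle t\rangle\le2\rho\sqrt L$. So $1/d\le2\sqrt L/\rho^2$, which yields the last two bounds.
\end{proof}

The phase function is
\begin{equation}\label{deff}
f(u)=q\log(1+u/\rho)-\sum_i\log(1-\tau_iu/\rho)=\sum_{j\ge3}\frac{\kappa_ju^j}{j\rho^j},
\end{equation}
where the series converges for $|u|<\rho/t_1$. Let $\nu$ be the law of $\tau/\rho$ under $\langle\cdot\rangle$. It is supported in $[-1/\rho,1]$, and
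\begin{equation}\label{fprime}
f'(u)=\frac{u^2}{1+u/\rho}\int\frac{\nu(d\vartheta)}{1-\vartheta u}.
\end{equation}

\subsection{The contours.}

The Szeg\H o curve is $|\xi e^{1-\xi}|=1$. In the variable $z=1/\xi$ it reads
\[
1/z=1+h/2\pm i\sqrt{e^h-(1+h/2)^2},\qquad h=-2\log|z|.
\]
On it $h>-3$, and $|1/z-1|^2=b(h)$, where $b(h)=e^h-1-h\ge h^2/5$.

Let $\Sigma_+$ be the part $h\ge0$ together with $z=0$. It is a loop in the closed unit disc and meets $\mathbb R$ at $0$ and $1$. Let $\Sigma_-$ be the part $h\le0$, a loop around the open unit disc. The two loops meet only at $1$, which they leave in the directions $\pm3\pi/4$ and $\pm\pi/4$ respectively. For $h\ge-1$ we have $|dz/z|\le C|dh|$.

For $x<1$ define
\[
\Psi_x(z)=\frac{z^d}{\prod_i\big(1+(1-x)t_i(z-1)\big)}.
\]
Substitute $Z=x+(1-x)z$ and $W=y+(1-y)w$ in \eqref{kernel}. If $x=y$, or if $|x|$ and $|y|$ are small, we get
\begin{equation}\label{kz}
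K(x,y)=\Big(\frac{1-x}{1-y}\Big)^d\frac d{(2\pi i)^2}
\oint_{\Sigma_+}\oint_{\Sigma_-}\frac{\Psi_x(z)}{\Psi_y(w)}\frac{dw\,dz}{zw(W-Z)}.
\end{equation}
Indeed, in both cases $|W-Z|\ge c(|Z-1|+|W-1|)$, so the singularity at the common point is integrable. With $X=x/(1-x)$ we also have
\begin{equation}\label{psif}
\Psi_x(z)=(1-Xu/\rho)^de^{f(u)}\qquad\text{when }Z=\frac1{1+u/\rho}.
\end{equation}

\begin{proposition}\label{szego}
Let $x=\rho s/d<1$, $z\in\Sigma_\pm\setminus\{0\}$ and $r=\rho|h|/2$. Then $|\Psi_x(z)|^{\pm1}\le e^{-sr}$. If $|x|\le1/2$, then
\[
|\Psi_x(z)|^{\pm1}\le\exp\Big(-sr-\frac{cr^3}{1+Lr^2}\Big).
\]
\end{proposition}

\begin{proof}
By continuity assume that $z$ is not real. For $t>0$,
\[
|1+t(z-1)|^2=e^{-h}Q_t(h),\qquad Q_t(h)=1+(1-t)h+(1-t)^2b(h).
\]
Since $Q_t=|1+(1-t)(1/z-1)|^2$, we have $0<Q_t\le2+2(t-1)^2b$. Differentiation gives
\[
\frac{\partial}{\partial h}\big(\log Q_t-(1-t)h\big)=\frac{t(t-1)^2b}{Q_t}
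\ge\frac{t(t-1)^2h^2}{10\,(1+(t-1)^2h^2)}.
\]
(For $h\ge0$ this quantifies the elementary inequality behind Bennett's bound \cite{Be}.) Integrate, and sum over $t=\tilde t_i:=(1-x)t_i$. As $\sum\tilde t_i=(1-x)d$, we obtain
\[
\pm\log|\Psi_x(z)|\le-\frac{d\,x\,|h|}2-\frac1{20}\int_0^{|h|}
\sum_i\frac{\tilde t_i(\tilde t_i-1)^2k^2}{1+(\tilde t_i-1)^2k^2}\,dk.
\]
This proves the first claim. Now let $|x|\le1/2$, so that $|X|\le1$. Since $\tilde t_i-1=(1-x)(\tau_i-X)$,
\[
\sum\tilde t_i(\tilde t_i-1)^2=(1-x)^3(\rho^3+dX^2),\qquad
\sum\tilde t_i(\tilde t_i-1)^4\le C(\rho^3\langle\tau^2\rangle+dX^4).
\]
The second sum is at most $CL\rho^2$ times the first, by Lemma \ref{par}. By Jensen's inequality the integrand is at least $c\rho^3k^2/(1+L\rho^2k^2)$, and the second claim follows.
\end{proof}

\subsection{The upper tail.}

\begin{proposition}\label{tail}
Let $\bar\rho=\max(1,\rho)$ and $x=\bar\rho s/d$ with $s\ge s_0>0$. Then $(\bar\rho/d)K(x,x)$ and $\EE N(x)$ are at most $C(s_0)e^{-cs}$.
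\end{proposition}

\begin{proof}
A nonnegative eigenvalue of $A$ has $t_i\ge1$, so its multiplicity is less than $d$. It therefore suffices to bound $K(x,x)$ for $0<x<a_1$.

Fix a small absolute constant $\eta>0$. We \emph{open} $\Sigma_\pm$ by replacing their arcs $|h|\le\eta/\bar\rho$ by chords. Since $t_1\le2\bar\rho$, no pole is crossed. The opened contours are at distance at least $c/\bar\rho$ from each other.

On the chord of $\Sigma_\pm$, the number $\zeta=z-1$ satisfies $\mp\re\zeta\ge|\zeta|/2$ and $|\zeta|\asymp\eta/\bar\rho$. There $\log\Psi_0=O(1)$ by \eqref{fprime} and \eqref{psif}, and
\[
\partial_x\log\Psi_x=\sum_i\frac{t_i\zeta}{1+(1-x)t_i\zeta}=d\cdot\zeta\,(1+O(\eta)).
\]
So $|\Psi_x|^{\pm1}\le Ce^{-cs}$ on the chords. Proposition \ref{szego} handles the rest, and $\int|\Psi_x|^{\pm1}|dz/z|\le C(s_0)e^{-cs}/\bar\rho$ on the opened contours. By \eqref{kz},
\[
(\bar\rho/d)K(x,x)\le C(s_0)e^{-cs}/(1-x).
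\]
Finally, if $1/2\le x<a_1$, then $1/(1-x)\le t_1\le\sqrt d\le d/\bar\rho\le2s$.
\end{proof}

\section{Local asymptotics and their sharpness.}\label{sec4}

We use the following facts \cite{TW,BBD}. The Airy kernel
\[
\KA(s,s')=\frac{\Ai(s)\Ai'(s')-\Ai'(s)\Ai(s')}{s-s'}
\]
defines a trace class operator on $L^2(s,\infty)$ with $0\le\KA\le I$, and $F(s)=\det(I-\KA)$. The function $F$ is analytic, with $F'>0$. Both $F'$ and $F''$ decay faster than exponentially at $\pm\infty$, and
\begin{equation}\label{twtail}
1-F(s)\sim\frac{e^{-\frac43s^{3/2}}}{16\pi s^{3/2}}\qquad(s\to\infty).
\end{equation}

\subsection{The soft edge.}

In this section $L\le L_0$, where $L_0$ is a small absolute constant. Put $S=\log^2(1/L)$. The symbol $\tO$ hides an absolute constant and a fixed power of $S$. Set
\[
\beta=\frac\rho d+\frac{\alpha^2}4-\frac L5,\qquad\gamma=\frac L5-\frac{\alpha^2}8.
\]
Lemma \ref{par} gives
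\begin{equation}\label{gamma}
|\beta|\le4L,\qquad L/30\le\gamma\le L/5.
\end{equation}

\subsubsection{Expansion of the kernel.}

Define
\[
M=(s^2\partial_s+s'^2\partial_{s'}+s+s')\KA,\qquad T=\Ai'(s)\Ai(s')+\Ai(s)\Ai'(s').
\]
The Airy equation gives $M=(s+s')\Ai'(s)\Ai'(s')-(s^2+ss'+s'^2)\Ai(s)\Ai(s')$.

\begin{theorem}\label{airy}
On $[-S,S]$, the points $(\lambda_j-E)/\sigma$ have a correlation kernel $\widehat K$ of finite rank such that, uniformly,
\[
\widehat K=\KA+\beta M+\gamma T+\tO(L^{6/5}).
\]
\end{theorem}

\begin{proof}
Let $x=\rho s/d$ and $y=\rho s'/d$ with $|s|,|s'|\le S$. Both are $O(LS)$. By Proposition \ref{szego}, $\Psi_x(z)\to0$ as $z\to0$ along $\Sigma_+$. So $x$ has multiplicity less than $d$ in $A$, and $K$ describes the whole process in this window.

Put $Z=1/(1+u/\rho)$, $W=1/(1+v/\rho)$ and $Y=y/(1-y)$. The kernel $K_1(s,s')=\frac\rho d\big(\frac{1-y}{1-x}\big)^dK(x,y)$ of the rescaled points becomes
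\begin{equation}\label{ku}
K_1=\frac{(2\pi i)^{-2}}{(1-x)(1-y)}\iint
\frac{(1-Xu/\rho)^{d-1}}{(1-Yv/\rho)^{d+1}}\,e^{f(u)-f(v)}\frac{du\,dv}{u-v},
\end{equation}
with both contours oriented upwards near $0$.

\emph{Localization.} Since $\rho/t_1\ge cL^{-1/5}$, the only singularity with $|u|,|v|\le3S$ is $u=v$. In that disc the contours lie within $O(S^2/\rho)$ of the rays of arguments $\pm\pi/4$ and $\pm3\pi/4$. Replace the central arc $|\im u|\le S$ of the $u$-contour by the vertical segment $\re u=1/S$, $|\im u|\le S$, and two horizontal segments. Do the same for $v$, with $\re v=-1/S$.

Now $|W-Z|\ge c/(\rho S)$ everywhere. On the new segments, $e^{u^3/3-su}$ and $e^{-v^3/3+s'v}$ are bounded. On the remaining arcs $r\ge S/2$, so Proposition \ref{szego} bounds $|\Psi|^{\pm1}$ by $e^{-cS^2r}$. Hence $\rho\int|\Psi|^{\pm1}|dz/z|=O(e^{-S})$ on those arcs. Together with the expansion below, this shows that discarding them costs $\tO(e^{-S})$.

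\emph{Expansion.} For $j\ge6$, \eqref{fprime} gives
\[
|\kappa_j|\le\kappa_3\sum_{i=0}^{j-3}\langle|\tau|^i\rangle\le\tfrac43\,j\,t_1^{j-5}\kappa_5.
\]
By Lemma \ref{par}, on the segments we therefore have
\begin{align*}
f(u)&=u^3/3+\alpha u^4/4+Lu^5/5+\tO(L^{6/5}),\\
(d\mp1)\log(1-Xu/\rho)&=-su-(\rho/d)s^2u+\tO(L^{3/2}).
\end{align*}
For a polynomial $p(u,v)$ write
\[
[p]=\frac1{(2\pi i)^2}\iint e^{u^3/3-su-v^3/3+s'v}\,\frac{p(u,v)}{u-v}\,du\,dv,
\]
where the segments are continued by rays of arguments $\pm\pi/4$ and $\pm3\pi/4$. The rays contribute $\tO(e^{-S})$. We have $[1]=\KA$, and thus $[s+s'-s^2u+s'^2v]=M$. So \eqref{ku} gives
\[
K_1=\KA+\frac\rho dM+\frac\alpha4[u^4-v^4]+\frac{\alpha^2}{32}[(u^4-v^4)^2]+\frac L5[u^5-v^5]+\tO(L^{6/5}).
\]

\emph{Identification.} Write $p\equiv p'$ if $[(u-v)p]=[(u-v)p']$. In such brackets the variables separate, and integration by parts allows the substitutions
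\[
u^{j+2}\to su^j-ju^{j-1},\qquad v^{j+2}\to s'v^j+jv^{j-1}.
\]
With $\mu=s^2+ss'+s'^2+(s+s')uv$, they give
\begin{gather*}
\frac{u^4-v^4}{u-v}\equiv(s+s')(u+v),\qquad\frac{u^5-v^5}{u-v}\equiv\mu+v-u,\\
\frac{(u^4-v^4)^2}{u-v}\equiv(s+s')^2(s-s')(u+v)-8\mu-4(v-u).
\end{gather*}
Also $[(u-v)(u+v)]=(s-s')\KA$, $[(u-v)\mu]=-M$ and $[(u-v)(v-u)]=T$. Therefore
\[
K_1=e^{\alpha(s^2-s'^2)/4}\KA+\beta M+\gamma T+\tO(L^{6/5}).
\]
The conjugate kernel $\widehat K=e^{-\alpha(s^2-s'^2)/4}K_1$ has the required form, since $\alpha=O(\sqrt L)$.
\end{proof}

\begin{corollary}\label{tv}
For each $s_0\in\mathbb R$, the restrictions to $[s_0,\infty)$ of $\{(\lambda_j-E)/\sigma\}$ and of the Airy point process are at total variation distance at most $C(s_0)L$.
\end{corollary}

\begin{proof}
Each process has a point beyond $S$ with probability $O(e^{-cS})$, by Proposition \ref{tail} and \eqref{twtail}. On $[s_0,S]^2$, both $|\KA|$ and $|\widehat K-\KA|/L$ are at most $C(s_0)(1+s^2)^{-1}(1+s'^2)^{-1}$. By Hadamard's inequality, the $j$-point functions differ in $L^1$ by at most $\epsilon_j=j^{1+j/2}C(s_0)^jL$. Inclusion--exclusion bounds the total variation distance on $[s_0,S]$ by $\sum_j2^j\epsilon_j/j!$.
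\end{proof}

\subsubsection{The largest eigenvalue.}

\begin{theorem}\label{edgeworth}
If $L\le L_0$, then uniformly in $s\in\mathbb R$,
\[
\PP(\lambda_1\le E+\sigma s)=F(s)+\beta s^2F'(s)-\gamma F''(s)+O(L^{7/6}).
\]
Moreover $cL\le\Delta(A,q)\le CL$.
\end{theorem}

\begin{proof}
By monotonicity and the decay of the tails of $F$, it suffices to treat $|s|\le S$. Extend $\widehat K$ by zero. By Proposition \ref{tail}, the probability is $\det(I-\widehat K)_{L^2(s,\infty)}+O(e^{-cS})$.

For a trace class operator $R$ put $\|R\|_*=\|R\|_{\mathrm{HS}}+|\Tr R|$, and recall that
\[
|\det(I-R)|\le\exp\big(-\re\Tr R+\tfrac12\|R\|_{\mathrm{HS}}^2\big).
\]
Since $\|\KA\|_{\mathrm{HS}}^2\le\Tr\KA$, it follows that $|\det(I-\KA-R)|\le e^2$ whenever $\|R\|_*\le1$, whatever the value of $s$. Cauchy's estimates then give, for $\|R\|_*\le1/2$,
\[
\det(I-\KA-R)=F(s)+D_s(R)+O(\|R\|_*^2),
\]
where $D_s$ is linear and $|D_s(R)|\le e^2\|R\|_*$. By Theorem \ref{airy}, the probability is
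\[
F(s)+\beta D_s(M)+\gamma D_s(T)+\tO(L^{6/5}).
\]
The change of variable $\xi\mapsto\xi+\eta\xi^2$ turns $\KA$ into $\KA+\eta M+O(\eta^2)$ and $F(s)$ into $F(s+\eta s^2)$. So $D_s(M)=s^2F'(s)$. Translation by $\eta$ turns $\KA$ into $\KA-\eta\Ai\otimes\Ai-\frac12\eta^2T+O(\eta^3)$. A determinant is affine in a direction of rank one, so the terms in $\eta^2$ give $D_s(T)=-F''(s)$. This proves the expansion and the upper bound.

Now suppose that some normalization has error $\epsilon L$ with $\epsilon\le1$. That is, for some $\chi>0$ and $\chi'$,
\[
\sup_s|\PP(\lambda_1\le E+\sigma s)-F(\chi s+\chi')|\le\epsilon L.
\]
Taking $s=0$ and $s=1$ shows that $\chi-1$ and $\chi'$ are $O(L)$. Taylor's formula then gives
\[
\sup_{|s|\le1}\big|\gamma F''(s)-(\beta s^2-(\chi-1)s-\chi')F'(s)\big|\le\epsilon L+CL^{7/6}.
\]
On $[-1,1]$, $F''$ is not in the span of $F',sF',s^2F'$. Otherwise, by analyticity, the density $F'$ would be the exponential of a polynomial of degree at most $3$, hence Gaussian, contrary to \eqref{twtail}. So the left side is at least $c\gamma\ge cL/30$, by \eqref{gamma}. For $L_0$ small this bounds $\epsilon$ from below.
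\end{proof}

\subsection{Necessity of the condition $L\to0$.}

\begin{theorem}\label{converse}
For every $L_0>0$, the infimum of $\Delta(A,q)$ over all pairs with $L\ge L_0$ is positive.
\end{theorem}

\begin{proof}
Suppose that along a sequence with $L\ge L_0$, some normalization $(\lambda_1-E')/\sigma'$ tends in law to $F$. We pass to subsequences freely.

Since $\lambda_1\le a_1$, we have $(a_1-E')/\sigma'\to\infty$. Then \eqref{scale}, with $y=a_1-E'$ and $\eta=1/2$, forces $d\to\infty$. If $m>d$, then $\lambda_1=a_1$ is constant. If $m=d$, Lemma \ref{exact} contradicts the convergence of types theorem. So we may assume $m<d$, and we normalize as in Part \ref{sec3}.

\smallskip
\emph{Step 1: $\rho$ does not tend to $0$.} Suppose that $\sum t_i\tau_i^2\to0$. Then each $t_i$ is $o(1)$ or $1+o(1)$, uniformly in $i$. The sum of the small $t_i$ is $o(1)$, and so is the sum of $\tau_i^2$ over the other indices. As $\sum(1-\tau_i^2)=\sum(2t_i-t_i^2)=d$, exactly $d$ of the $t_i$ are near $1$. Hence also $\sum_{i\le d}\tau_i=-\sum_{i>d}t_i\to0$.

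Write $A=A_0+B$ with $B=\diag(a_1,\dots,a_d,0,\dots,0)$. Then $\Tr B$, $\Tr B^2$ and $p=\sum_{i>d}|a_i|^{-1}$ tend to $0$. Let $\lambda^0$ be the largest eigenvalue of the compression of $A_0$, and let $\xi$ be a uniform unit vector in its eigenspace. By invariance under $U(d)$, the projection of $\xi$ on the first $d$ coordinates has a uniform direction. So
\[
\EE(\xi^*B\xi)^2\le\frac{(\Tr B)^2+\Tr B^2}{d(d+1)},\qquad
\lambda_1\ge\lambda^0+\xi^*B\xi\ge\lambda^0-O_{\PP}(1/d).
\]
In the other direction, $\lambda_1\le\lambda^0/2+\lambda'$, where $\lambda'$ is the largest eigenvalue of the compression of $A'=A_0/2+B$. Passing from $A$ to $A'$ leaves $1/(1-a_i)$ unchanged for $i\le d$, and at most doubles it for $i>d$. Thus \eqref{kz} holds for $A'$ with $\Psi_x$ multiplied by $1+o(1)$ on the contours. The proof of Proposition \ref{tail} then gives $\PP(\lambda'>s/d)\le Ce^{-cs}$ for $s\ge1$.

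By Lemma \ref{exact}, $dp\lambda^0$ tends to $-\mathcal E$, with $\mathcal E$ exponential. So $dp\lambda_1$ is tight, and its limit points lie stochastically between $-\mathcal E$ and $-\mathcal E/2$. They are nondegenerate and bounded above, which contradicts the convergence of types theorem.

\smallskip
\emph{Step 2: the limiting density.} We may now assume that $\rho$, $\nu$ and $\tau_1/\rho$ converge. Call the limits $\rho_*\in(0,\infty]$, $\nu_*$ and $\theta\in[0,1]$. Define $f_*$ by \eqref{fprime} with $\rho_*,\nu_*$ and $f_*(0)=0$. Then $f\to f_*$ off $(-\infty,-\rho_*]\cup[1/\theta,\infty)$. By Lemma \ref{par}, $L$ is bounded and $\rho/d\to0$.

In the variable $u=\rho(1/z-1)$, the opened contours converge to contours $\Gamma_\pm\subset\{\pm\re u\ge c\}$, which we orient upwards. (Constants may now depend on the sequence.) Off the chords $|\re u|=r$, so Proposition \ref{szego} gives $|e^{\pm f_*}|\le Ce^{-c|\re u|}$ on $\Gamma_\pm$. For $x=\rho s/d$ with $s>0$ fixed, \eqref{psif} gives $\Psi_x\to e^{f_*(u)-su}$. Propositions \ref{szego} and \ref{tail} allow dominated convergence, and $\EE N(x)\to\mathcal N(s)=\int_s^\infty\varrho$, where
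\[
\varrho(s)=\frac1{(2\pi i)^2}\int_{\Gamma_+}\int_{\Gamma_-}e^{f_*(u)-su-f_*(v)+sv}\frac{dv\,du}{u-v}\ge0.
\]
Define
\[
\phi(s)=\frac1{2\pi i}\int_{\Gamma_+}e^{f_*(u)-su}\frac{du}u,\qquad
\psi(s)=\frac1{2\pi i}\int_{\Gamma_-}e^{-f_*(v)+sv}dv.
\]
The function $\phi$ is continuous on $[0,\infty)$ and tends to $0$ at infinity, while $\psi$ is analytic on $(0,\infty)$. Truncating $\Gamma_+$ and passing to the limit gives, in the sense of distributions,
\begin{equation}\label{product}
\mathcal N''=-\phi'\psi.
\end{equation}

Neither $\phi$ nor $\psi$ vanishes identically. If $\phi$ did, its Laplace transform would show that $\int_{\Gamma_+}e^{f_*(u)}(u-u_0)^{-1}du$ vanishes for $u_0$ to the left of $\Gamma_+$. By the jump relation, this integral would equal $\pm2\pi ie^{f_*(u_0)}$ to the right, and $e^{f_*}$ would be bounded on $(0,1/\theta)$. Likewise, $\psi=0$ would make $e^{-f_*}$ bounded on $(-\rho_*,0)$. Both functions are unbounded by \eqref{fprime}. (If $\theta>0$, note that $\nu_*\{\theta\}\ge\theta^3$.) Since $\psi$ has isolated zeros and $\phi$ is continuous, \eqref{product} shows that $\mathcal N$ is not identically zero.

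Choose $0<s_1<s_2$ with $0<\mathcal N(s_1)<1$ and $0<\mathcal N(s_2)<\mathcal N(s_1)/(1+\mathcal N(s_1))$. By \eqref{bk}, the probabilities $\PP(\lambda_1>\rho s_i/d)$, $i=1,2$, stay away from $0$, from $1$ and from each other. So our normalization is comparable to $(E',\sigma')$: there are $\chi>0$ and $\chi'$ with $\PP(\lambda_1\le\rho s/d)\to F(\chi s+\chi')$ for all $s$. By \eqref{bk} again,
\begin{equation}\label{ntail}
\mathcal N(s)\sim1-F(\chi s+\chi')\qquad(s\to\infty).
\end{equation}

\smallskip
\emph{Step 3: the case $\rho_*<\infty$.} If $\theta>0$, then $a_1=\tau_1/t_1$ stays away from $0$. Take $y=a_1$ and $\eta=1-\rho s/(da_1)$ in \eqref{scale}. In the limit, $1-F(\chi s+\chi')\ge ce^{-Cs}$, contrary to \eqref{twtail}.

If $\theta=0$, then $f_*'$ is an average of products $\frac u{1+u/\rho_*}\cdot\frac u{1+|\vartheta|u}$. Both factors map the closed first quadrant into itself, so $\im f_*'\ge0$ there. Hence, on the line $\re u=R>0$,
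\[
\re f_*(u)\le f_*(R)\le\rho_*R^2/2.
\]
Replace the part of $\Gamma_+$ with $\re u\le R$ by a vertical segment, on which $\int|du/u|\le CR$. This gives $\varrho(s)\le CRe^{\rho_*R^2/2-sR}$. With $R=s/\rho_*$ we get Gaussian decay, contrary to \eqref{ntail}.

\smallskip
\emph{Step 4: the case $\rho_*=\infty$.} Here $\nu_*$ is supported in $[0,\theta]$, and $\theta>0$ because $L_0\le3t_1^2/\rho^2$. This is a critically spiked limit, as in \cite{BBP}. Its tail can have the same exponential order as that of $F$, so we compare the polynomial prefactors.

Only boundedly many $\tau_i/\rho$ exceed $\theta/2$. So $\theta$ is an isolated atom of $\nu_*$, of mass $k\theta^3$ for some integer $k\ge1$, and $e^{f_*}$ has a pole of order $k$ at $1/\theta$. Moving $\Gamma_+$ across it gives
\begin{equation}\label{phi}
-\phi'(s)\sim Cs^{k-1}e^{-s/\theta}.
\end{equation}

We claim that $\psi\ge0$. Indeed, $\psi(s)$ is the limit of $\frac\rho{2\pi i}\oint_{\Sigma_-}\frac{dw}{w\Psi_x(w)}$. This is $\rho$ times the coefficient of $w^d$ in $\prod(1-y_i+y_iw)$, where the $y_i=(1-x)t_i$ are nonnegative with sum at most $d$. We use Hoeffding's extremal argument \cite{Ho}. The coefficient is symmetric and affine in each $y_i$. So, for a fixed sum, a minimizer with the fewest nonzero coordinates has these all equal, say to $y$. If there are $j$ of them, the minimum is $0$ when $j<d$. When $j\ge d$ we have $y\le1$, and the minimum is $\binom jdy^d(1-y)^{j-d}\ge0$.

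As $f_*$ is holomorphic in the left half-plane, we may move $\Gamma_-$ to the left. This shows that $\psi$ decays faster than any exponential, and the residue at $v=-\xi$ gives
\[
\int_0^\infty\psi(s)e^{\xi s}ds=e^{-f_*(-\xi)}+O(1)\qquad(\xi\to\infty).
\]
Since $\psi\ge0$, we may use \eqref{product} and \eqref{phi} under the integral; bounded ranges of $s$ contribute only $e^{O(\xi)}$. Two integrations by parts, then \eqref{ntail}, \eqref{twtail} and Laplace's method, give
\[
e^{-f_*(-\xi)}\sim C\xi^2\int_1^\infty\mathcal N(s)s^{1-k}e^{(\xi+1/\theta)s}ds
\sim C'\xi^{3/2-2k}e^{Q(\xi)},
\]
where $Q$ is a cubic polynomial. (The saddle is at $s\asymp\xi^2$ and has width $\asymp\xi^{1/2}$.)

Take the fourth difference of $g(\xi)=-f_*(-\xi)$ at the points $\xi,2\xi,\dots,5\xi$. By the last display it tends to $(3/2-2k)\log(3645/4096)$, which is positive. But \eqref{fprime} gives
\[
g^{(4)}(\xi)=-\int\frac{6\vartheta\,\nu_*(d\vartheta)}{(1+\vartheta\xi)^4}\le0.
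\]
This contradiction completes the proof.
\end{proof}

\subsection{The hard edge.}

Recall \eqref{defH}. The entire function
\[
B_\ell(x,y)=(x/y)^{\ell/2}\int_0^1J_\ell(2\sqrt{tx})J_\ell(2\sqrt{ty})\,dt
\]
is conjugate to $4F_\ell(4x,4y)$, where $F_\ell$ is the Bessel kernel in the notation of \cite{Co}.

\begin{theorem}\label{bessel}
Fix an integer $\ell\ge0$ and $R>0$. There are $H_0,c,C>0$, depending only on $\ell$ and $R$, such that the following hold whenever $d-m=\ell$ and $H\le H_0$.
\begin{itemize}
\item For $\varsigma=dp_1\big(1-\frac\ell2(\delta_2+1/d)\big)$, the points $\varsigma(a_1-\lambda_j)$ have a correlation kernel within $CH$ of $B_\ell$ on $(0,R]^2$.
\item For every $\varsigma>0$, the one-point or the two-point function of these points differs from that of $B_\ell$ by at least $cH$ somewhere in $(0,R]$, respectively $(0,R]^2$.
\end{itemize}
\end{theorem}

\begin{proof}
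For $i>m$ let $\theta_i=1/(p_1(a_1-a_i))$. Then $\sum\theta_i^j=\delta_j$, $\delta_2^2\le\delta_3$ and $\theta_i\le H^{1/3}$. By \eqref{kernel}, the points $dp_1(a_1-\lambda_j)$ have on bounded sets the kernel
\begin{equation}\label{hard}
\widetilde K(x,y)=\frac1{(2\pi i)^2}\oint_{|z|=1}\oint_{|w|=2}
\frac{z^{\ell-1}(1+\frac x{dz})^{d-1}}{w^{\ell+1}(1+\frac y{dw})^{d+1}}
\prod_{i>m}\frac{1+\theta_iw}{1+\theta_iz}\,\frac{\mathrm dw\,\mathrm dz}{w-z}.
\end{equation}
Let $\mathcal G=z^{\ell-1}w^{-\ell-1}e^{x/z-z-y/w+w}/(w-z)$, and write $\{p\}=(2\pi i)^{-2}\oint\!\oint p\,\mathcal G$. Put $B=\{1\}$ and $g=x/z+y/w$. Uniformly for complex $x,y$ in a bounded set,
\[
\widetilde K=B+\frac{\delta_2}2\{z^2-w^2\}-\frac1{2d}\{g\,(2+x/z-y/w)\}+O(H).
\]
Let $\mathcal D=1+x\partial_x+y\partial_y$. The divergences of the fields $(z,w)\mathcal G$, $(z^2,w^2)\mathcal G$ and $(z,w)g\mathcal G$ integrate to zero. This gives, respectively,
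\begin{gather*}
\{w-z\}=\mathcal DB,\qquad\{z^2-w^2\}=-\ell\,\mathcal DB-(x-y)B,\\
\{g\,(2+x/z-y/w)\}=\{(w-z)g\}.
\end{gather*}
In the last integral the variables separate, and integration by parts replaces $g$ by $2\ell-z-w$. Its value is therefore $\ell\,\mathcal DB-(x-y)B$.

Also $\{w-z\}=(x/y)^{\ell/2}J_\ell(2\sqrt x)J_\ell(2\sqrt y)$, and $(\mathcal DB)(tx,ty)=\partial_t(tB(tx,ty))$. Hence $B=B_\ell$. With $\chi=1-\frac\ell2(\delta_2+1/d)$ we conclude that
\[
\widetilde K(x,y)=e^{(1/d-\delta_2)(x-y)/2}\chi B_\ell(\chi x,\chi y)+O(H),
\]
which is the first claim.

For the second, let $e_j$ be the elementary symmetric functions of the $\theta_i$, and put $b_j=\binom{d-1}jd^{-j}$ and $k=\ell+2$. Expanding $1/(w-z)$ in \eqref{hard} gives $\widetilde K=\sum_{j\ge\ell}\phi_j(x)\psi_j(y)$, where
\[
\phi_j(x)=b_jx^j+O(x^{j+1}),\qquad\psi_j(y)=e_{j+1}-(1+1/d)e_{j+2}\,y+O(y^2).
\]
So the one-point and two-point functions have leading Taylor terms $c_1x^\ell$ and $c_2(xy)^\ell(x-y)^2$, with
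\[
c_1=b_{k-2}e_{k-1},\qquad c_2=b_{k-2}b_{k-1}(1+1/d)(e_k^2-e_{k-1}e_{k+1}).
\]
The number $I=\frac{\log c_2}{2k}-\frac{\log c_1}{k-1}$ does not change when the points are dilated. Let $I_0$ be its value for $B_\ell$. Comparing $\prod(1+\theta_iw)$ with $(1+\delta_2w)^{1/\delta_2}$ gives
\[
j!\,e_j=\Big(1+\tfrac13j(j-1)(j-2)(\delta_3-\delta_2^2)\Big)\prod_{i=0}^{j-1}(1-i\delta_2)+o(H).
\]
Substitution yields $I-I_0=\omega(\delta_2)+\omega(1/d)-\frac{k+1}3(\delta_3-\delta_2^2)+o(H)$, where
\begin{align*}
\omega(\delta)&=\frac1{2k}\Big(\sum_{i=0}^{k-1}+\sum_{i=-1}^{k-2}\Big)\log(1-i\delta)
-\frac1{k-1}\sum_{i=0}^{k-2}\log(1-i\delta)\\
&=-\frac{k+1}{12}\delta^2+O(\delta^3).
\end{align*}
Therefore
\begin{equation}\label{inv}
I_0-I=\frac{k+1}{12}(4\delta_3-3\delta_2^2+d^{-2})+o(H)\ge H/4+o(H).
\end{equation}

Suppose that, along a sequence with $H\to0$, some scales give error $o(H)$ for both functions. Comparing expected numbers of points in intervals $(0,r]$ shows that these scales are $1+O(H)$ times the scale of the first claim. The two errors, divided by $H$, are then uniformly bounded holomorphic functions on a fixed polydisc around $0$. They tend to $0$ at its positive real points. By Vitali's theorem their Taylor coefficients tend to $0$. So $I-I_0=o(H)$, contrary to \eqref{inv}.
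\end{proof}

\section{Concluding remarks.}\label{sec5}

\subsection{Regular spectra and Jacobi ensembles.}

Suppose that the ratio $t_1/t_n=(z_0-a_n)/(z_0-a_1)$ stays bounded. Since $t_n<1<t_1$ and $\sum\tau_i^2=q$, we get $\kappa_3\asymp\kappa_5\asymp q$, so $L\asymp q^{-2/3}$. At such an extreme edge, Theorem \ref{airy} gives the one-level Airy limit conjectured in \cite{CM}, with the optimal rate. For projections we can evaluate $L$ for all ranks.

\begin{corollary}\label{jacobi}
If $A$ is a projection of rank $m\ge1$ and $\ell=n-q-m\ge1$, then $\Delta(A,q)\asymp\min(q,m,\ell)^{-2/3}$.
\end{corollary}

\begin{proof}
The law of $\lambda_1$ is symmetric in $q$ and $m$, so assume $q\le m$. Then $d\asymp n$. Put $m'=n-m=q+\ell$, and note that $dm'-qm=\ell n$. Solving \eqref{deft} gives
\[
t_1=\frac dn+\frac1n\sqrt{\frac{dqm'}m},\qquad t_n=\frac dn-\frac1n\sqrt{\frac{dqm}{m'}}.
\]
With $\eta=\ell/(\sqrt{dm'}+\sqrt{qm})\le1$, this reads $\tau_1=\eta\sqrt{q/m}$ and $t_n=\eta\sqrt{d/m'}\asymp\ell/m'$. In particular all $|\tau_i|\le1$, so $L\asymp\kappa_3^{-2/3}$. Since $\sum t_i\tau_i=0$,
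\[
\kappa_3=m't_n(1-t_n)(t_1-t_n)\asymp\ell\sqrt{\frac{qm}{nm'}}\sqrt{\frac{nq}{mm'}}=\frac{q\ell}{q+\ell}\asymp\min(q,\ell).\qedhere
\]
\end{proof}

In terms of the Jacobi ensemble of size $q$ with weight $(1-x)^\ell x^b$, where $\ell\ge1$ and $b\ge0$ are integers, the distance is of order $\min(q,\ell)^{-2/3}$, uniformly in $b$. For fixed $\ell$, Theorem \ref{bessel} gives a Bessel error of order exactly $q^{-2}$, again uniformly in $b$.

\subsection{Remaining questions.}

The proofs use the determinantal structure, so they do not cover real or quaternionic projections. Nor do they cover noninteger Jacobi parameters or the interior edges of a disconnected spectrum. At the hard edge the constants depend on $\ell$, and the lower bound is proved only for small $H$. A two-sided Bessel estimate uniform in $\ell$ would unite the results at the two edges.

\end{document}
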